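\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cL}{{\cal L}}
\newcommand{\cat}{\operatorname{cat}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}

\title{A short proof of a multiplicity theorem for\\
nonlinear Schr\"odinger equations with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sec:int}

The subject of this paper is the number of solutions, for small $\e>0$, of
\begin{equation}\tag{NLS}
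-\e^2\D u+u+V(x)u=K(x)u^p,\qquad u\in H^1(\Rn),\quad u>0 .
\end{equation}
Here $n\ge2$ and $p>1$, with $p<\frac{n+2}{n-2}$ if $n\geq 3$. The standing
hypotheses are those of Ambrosetti, Malchiodi and Secchi \cite{AMS}:
\begin{description}
\item[$(V1)$] $V$ is a bounded $C^2$ function with bounded second derivatives;
\item[$(V2)$] $W:=1+V$ has a positive infimum;
\item[$(K1)$] $K$ is a bounded, positive $C^2$ function.
\end{description}
Solutions $u_\e$ are said to {\sl concentrate near points of} a compact set $M$
if there are $\xi_\e\in\Rn$ such that, as $\e\to0$,
$$
{\rm dist}(\xi_\e,M)\to0\qquad\mbox{and}\qquad
\sup_{|x-\xi_\e|\ge\delta}u_\e(x)\to0\quad\mbox{for every }\delta>0 .
$$
Every sequence $\e\to0$ then has a subsequence along which $u_\e\to0$ away from
a single point of $M$.

Such solutions have been constructed in two ways. One is the Liapunov-Schmidt
reduction \cite{FW,Oh,ABC}. The other is by min-max arguments
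\cite{dPF,dPF2,DPR,BT}, which allow more general nonlinearities and give
multiplicity near sets of minima of $V$ \cite{CL,CJT}.

The main theorem of \cite{AMS} concerns critical sets of any index. It states
that, for $K\equiv1$, a compact nondegenerate critical manifold $M$ of $V$
produces at least $l(M)$ solutions, where $l$ is the cup long. The proof
estimates the error of an approximate solution, inverts the linearized
operator uniformly in $\e$, estimates the correction and its derivative,
expands the gradient of the reduced functional, and concludes by Conley theory.
Later accounts and extensions \cite{S1,AM,CS,Chen} keep this scheme, with
Chang's theorem on $C^1$ perturbations of critical manifolds
\cite[Ch.~II, Theorem 6.4]{Chang} as the last step.

The proof below needs none of these estimates and neither of these topological
theorems. It gives the following.
\begin{description}
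\item[$(i)$] For $K\equiv1$ there are at least $\cat(M)$ solutions concentrating
near points of $M$ (Theorem \ref{th:main}). Since $\cat(M)\ge l(M)$, this
contains \cite[Theorem 5.3]{AMS}.
\item[$(ii)$] For any $K$ satisfying $(K1)$ the same holds with $V$ replaced by
$$
A=W^{\theta}K^{-2/(p-1)},\qquad \theta=\frac{p+1}{p-1}-\frac n2>0
$$
(Theorem \ref{th:K}). This contains \cite[Theorem 5.4]{AMS}.
\end{description}

The idea is to prescribe the centre $\xi$ of the solution by a strictly monotone
barycentre condition, and to work in the variable $y=(x-\xi)/\e$. Written as a
fixed point equation, the constrained problem is a regular perturbation problem,
which the ordinary implicit function theorem solves from $\e=0$. The gradient of
the reduced functional is then {\sl exactly} a weighted average of $\n V$. This
one formula shows that its zeros give solutions, and also that the reduced
functional converges in $C^2$, not only in $C^1$. Hence a second use of the
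implicit function theorem leaves a function on $M$ itself.

Several ingredients have a history. Rescaling about the spike in order to use an
implicit function theorem is the approach of Magnus \cite{Mag,MM} at
nondegenerate critical points. Secchi \cite{S2} has recently used the same
variable for the Choquard equation, proving convergence of the reduced gradient.
Barycentre constraints occur in \cite{dPF2,DPR}, and our equation
(\ref{eq:sys}) resembles the one with a multiplier in \cite{DPR}. Testing with
$\n u$ to locate a spike is as in \cite{Wang}. Lemma \ref{lem:bott} is
classical, see \cite{Ree,WeA,ACE}, and is reproved here. Our contribution is
the choice of constraint and the way these ingredients are combined.

Sections \ref{sec:prel}--\ref{sec:fdr} contain the reduction and Section
\ref{sec:main} the theorems. Subsection \ref{subsec:gen} is needed only for
$(ii)$.

\medskip
{\bf Notation}
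\begin{itemize}
\item $H^k=W^{k,2}(\Rn)$, $\|\cdot\|$ is the norm of $H^1$, and $H^{-1}$ is its
dual. Integrals are over $\Rn$, and $v_\pm=\max\{\pm v,0\}$.
\item $B=\{|\xi|\le r\}$ is an arbitrary fixed ball, and $t=(\e,\xi)$ ranges over
$[0,1]\times B$.
\item $\sigma=(p+1)/(p-1)$. The condition on $p$ says that $\sigma>n/2$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We begin with three standard facts. The first, on which \cite{AMS} also rests,
is the nondegeneracy of the ground state.

\begin{Theorem}[\cite{Kw,WeM}; see {\cite[Ch.~4]{AM}}]\label{th:U}
The equation $-\D U+U=U^p$ has a positive radial solution $U\in H^1$, and the
kernel of $-\D+1-pU^{p-1}$ in $H^1$ is $\{\mu\cdot\n U:\mu\in\Rn\}$.
\end{Theorem}

The second is the implicit function theorem, applied at each point of a compact
set. The local solutions fit together by local uniqueness.

\begin{Theorem}\label{th:ift}
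Let $Q$ be a closed ball or a compact manifold, $E$ a Banach space and
$w_0:Q\to E$ a continuous map. Let $G(\e,m,w)\in E$ be defined near the set
$\{(0,m,w_0(m))\}$ in $[0,1]\times Q\times E$, with $G$, $D_mG$, $D_wG$
continuous in norm. Suppose that on this set $G=0$ and $D_wG$ is invertible.
Then, for some $\e_0>0$, $w_0$ extends to a solution $w_\e(m)$ of
$G(\e,m,w)=0$ such that $w_\e(m)$ and $D_mw_\e(m)$ are continuous on
$[0,\e_0]\times Q$.
\end{Theorem}

The third is elliptic regularity.

\begin{Lemma}\label{lem:reg}
Let $v\in H^1\setminus\{0\}$ solve $-\D v+bv=cv_+^p$, where $b,c\in L^\infty$
and $\inf b>0$. Then $v>0$, $v\in H^2\cap L^\infty$, and
\begin{equation}\label{eq:moser}
v(y)\le C\|v\|_{L^2(B_1(y))}\qquad\mbox{for all }y,
\end{equation}
where $C$ depends only on $n$, $p$ and bounds for $\|v\|$, $\|b\|_\infty$,
$\|c\|_\infty$.
\end{Lemma}
\begin{pf}
Testing with $v_-$ gives $v\ge0$. Thus $-\D v=\rho v$, where $\rho=cv^{p-1}-b$ is
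bounded in $L^\sigma(B_1(y))$ uniformly in $y$. For such an equation with
$\sigma>n/2$, (\ref{eq:moser}) is the De Giorgi-Moser local bound
\cite[Theorem 4.1]{HL}. So $v$ and $\rho$ are bounded, $v\in H^2\cap C^1$, and
$v>0$ by the strong maximum principle.
\end{pf}

We will also use the following consequence of dominated convergence.
\begin{description}
\item[$(D)$] If $g(t,y)$ is bounded and continuous and $1\le q<\infty$, then
$g(t,\cdot)f\in L^q$ depends continuously on $(t,f)$, $f\in L^q$. If
$\partial_\xi g$ is also bounded and continuous, then $g(t,\cdot)f$ has the
$\xi$-derivative $\partial_\xi g(t,\cdot)f$ in $L^q$.
\end{description}
By $(V1)$ and Taylor's formula $\n V$ is bounded, so $(D)$ applies to $V$, $\n V$
and $D^2V$ evaluated at $\xi+\e y$.

\medskip
From here until Subsection \ref{subsec:gen} we take $K\equiv1$. Set
$$
\om(y)=\frac{y}{\sqrt{1+|y|^2}},\qquad
\Gamma(v)=\frac1{p+1}\int D\om(y)\,v^{p+1}dy .
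$$
The matrix $D\om$ is the Hessian of $\sqrt{1+|y|^2}$, and is bounded, symmetric
and positive definite. Hence, for $0<v\in H^1\cap L^\infty$, {\sl the matrix
$\Gamma(v)$ is positive definite}, and integration by parts gives
\begin{equation}\label{eq:ibp}
\int\om\,v^p\,(\mu\cdot\n v)=-\Gamma(v)\mu,\qquad\mu\in\Rn .
\end{equation}

For $w=(v,\la)$ in $E=H^1\times\Rn$ consider the Lagrangian
\begin{equation}\label{eq:L}
\cL_t(v,\la)=\frac12\int\left(|\n v|^2+W(\xi+\e y)v^2\right)
-\frac1{p+1}\int(1+\la\cdot\om)\,v_+^{p+1}.
\end{equation}
Its critical points are the solutions of
\begin{equation}\label{eq:sys}
-\D v+W(\xi+\e y)v=(1+\la\cdot\om)\,v_+^p,\qquad\int\om\,v_+^{p+1}=0 .
\end{equation}
If $\e>0$, $v\ne0$ and $\la=0$, then $u(x)=v((x-\xi)/\e)$ solves (NLS). If
$\e=0$ then, $\om$ being odd, (\ref{eq:sys}) has the solution $(z_\xi,0)$, where
$$
z_\xi(y)=W(\xi)^{1/(p-1)}\,U\big(W(\xi)^{1/2}y\big).
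$$

\section{Invertibility of $D_wG$ at $\e=0$}\label{sec:inv}

By $(V2)$ and the Lax-Milgram lemma, the operators
$S_t=-\D+W(\xi+\e y):H^1\to H^{-1}$ have uniformly bounded inverses. Put
$N(w)=(1+\la\cdot\om)v_+^p$. Then (\ref{eq:sys}) reads $G(t,w)=0$, where
$$
G(t,w)=\Big(v-S_t^{-1}N(w),\ \int\om\,v_+^{p+1}\Big)\in E .
$$
The reason for this form is that $S_t$ is in general not norm continuous at
$\e=0$, whereas $D_wG$ is.

\begin{Lemma}\label{lem:G}
The maps $G$, $D_\xi G$ and $D_wG$ are continuous in norm, and $D_wG-{\rm Id}$ is
compact.
\end{Lemma}
\begin{pf}
The second component of $G$ is a $C^1$ map of $w$ into $\Rn$, so only the first
needs attention. The map $N:E\to L^{(p+1)/p}\subset H^{-1}$ is $C^1$, with
$$
DN(w)[h,\mu]=p(1+\la\cdot\om)v_+^{p-1}h+(\mu\cdot\om)v_+^p .
$$
Multiplication by $g\in L^\sigma$ maps $H^1$ to $H^{-1}$ with norm at most
$C\|g\|_{L^\sigma}$. It is compact for $g\in C_c^\infty$ by Rellich's theorem,
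hence for all $g\in L^\sigma$. Since $v_+^{p-1}\in L^\sigma$, the operator
$DN(w)$ is compact, and so is $D_wG-{\rm Id}$.

Next, $S_{t'}-S_t$ is multiplication by $V(\xi'+\e'y)-V(\xi+\e y)$, and
$$
S_{t'}^{-1}f-S_t^{-1}f=-S_{t'}^{-1}(S_{t'}-S_t)S_t^{-1}f .
$$
By $(D)$ and the uniform bound, $S_t^{-1}f\in H^1$ is therefore continuous in
$(t,f)$, $f\in H^{-1}$, and has the continuous $\xi$-derivative
$-S_t^{-1}[\n V(\xi+\e y)S_t^{-1}f]$. So $G$ and $D_\xi G$ are continuous.
Finally,
$$
S_{t'}^{-1}DN(w')-S_t^{-1}DN(w)
=S_{t'}^{-1}\big[DN(w')-DN(w)\big]+\big(S_{t'}^{-1}-S_t^{-1}\big)DN(w).
$$
Both terms tend to $0$ in norm as $(t',w')\to(t,w)$. For the second, this is
because $DN(w)$ is compact, and uniformly bounded operators that converge
pointwise do so uniformly on compact sets.
\end{pf}

\begin{Lemma}\label{lem:inv}
At $t=(0,\xi)$, $w=(z_\xi,0)$ the operator $D_wG$ is invertible.
\end{Lemma}
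\begin{pf}
By the Fredholm alternative it is enough to prove injectivity. Write $z=z_\xi$
and $L=-\D+W(\xi)-pz^{p-1}$. Rescaling Theorem \ref{th:U} gives
$\ker L=\{\nu\cdot\n z:\nu\in\Rn\}$. An element $(h,\mu)$ of $\ker D_wG$
satisfies
$$
Lh=(\mu\cdot\om)z^p,\qquad\int\om\,z^ph=0 .
$$
Test the first equation with $\mu\cdot\n z\in\ker L$. By (\ref{eq:ibp}) we get
$\mu\cdot\Gamma(z)\mu=0$, so $\mu=0$. Then $h=\nu\cdot\n z$ for some $\nu$, and
the second equation becomes $\Gamma(z)\nu=0$. So $h=0$.
\end{pf}

\section{The finite dimensional reduction}\label{sec:fdr}

\subsection{The reduced functional}\label{subsec:Phi}

By Lemmas \ref{lem:G} and \ref{lem:inv}, Theorem \ref{th:ift} applies with
$Q=B$. It gives solutions $(v_t,\la_t)$ of (\ref{eq:sys}), equal to $(z_\xi,0)$
at $\e=0$, which are continuous on $[0,\e_0]\times B$ together with their
$\xi$-derivatives. In particular
\begin{equation}\label{eq:conv}
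\sup_{\xi\in B}\|v_{\e,\xi}-z_\xi\|\to0\qquad\mbox{as }\e\to0 .
\end{equation}
Decreasing $\e_0$ we have $v_t\ne0$, so Lemma \ref{lem:reg} applies to $v_t$,
with a constant independent of $t$. Define
$$
\Phi_\e(\xi)=\cL_t(v_t,\la_t).
$$

\begin{Lemma}\label{lem:Phi}
The map $\e\mapsto\Phi_\e$ is continuous from $[0,\e_0]$ to $C^2(B)$, and
$\Phi_0=C_1W^\theta$ with $C_1>0$.
\end{Lemma}
\begin{pf}
Since $(v_t,\la_t)$ is a critical point of $\cL_t$, only the explicit dependence
of (\ref{eq:L}) on $\xi$ contributes to the gradient:
\begin{equation}\label{eq:grad}
\n\Phi_\e(\xi)=\frac12\int\n V(\xi+\e y)\,v_t^2 .
\end{equation}
By $(D)$ we may differentiate again:
$$
\partial_j\n\Phi_\e(\xi)=\frac12\int(\partial_j\n V)(\xi+\e y)\,v_t^2
+\int\n V(\xi+\e y)\,v_t\,\partial_{\xi_j}v_t .
$$
Again by $(D)$, these expressions and $\Phi_\e(\xi)$ are continuous on the
compact set $[0,\e_0]\times B$. Finally, the equation for $z_\xi$ gives
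$\Phi_0(\xi)=(\frac12-\frac1{p+1})\int z_\xi^{p+1}=C_1W(\xi)^\theta$, with
$C_1=(\frac12-\frac1{p+1})\int U^{p+1}$.
\end{pf}

\subsection{From critical points to solutions}\label{subsec:sol}

For $0<\e\le\e_0$ and $\xi\in B$ put $u_{\e,\xi}(x)=v_{\e,\xi}((x-\xi)/\e)$.

\begin{Lemma}\label{lem:sol}
$(a)$ If $\n\Phi_\e(\xi)=0$, then $u_{\e,\xi}$ solves {\rm (NLS)}.

$(b)$ If $u_{\e,\xi}=u_{\e,\xi'}$, then $\xi=\xi'$.

$(c)$ For each $\delta>0$, $\sup_{|x-\xi|\ge\delta}u_{\e,\xi}(x)\to0$ as
$\e\to0$, uniformly in $\xi\in B$.
\end{Lemma}
\begin{pf}
$(a)$ Since $v=v_t\in H^2\cap L^\infty$, we may test the first equation in
(\ref{eq:sys}) with $\mu\cdot\n v$. The terms $-\D v$ and $v^p$ contribute
zero. The potential term gives $-\e\,\mu\cdot\n\Phi_\e(\xi)$, by integration by
parts and (\ref{eq:grad}). The term containing $\la$ gives
$-\la\cdot\Gamma(v)\mu$, by (\ref{eq:ibp}). As $\mu$ is arbitrary,
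\begin{equation}\label{eq:key}
\e\,\n\Phi_\e(\xi)=\Gamma(v_t)\,\la_t .
\end{equation}
So $\n\Phi_\e(\xi)=0$ forces $\la_t=0$.

$(b)$ Let $k=(\xi'-\xi)/\e$, so that $v_{\e,\xi'}=v_{\e,\xi}(\cdot+k)$.
Subtracting the constraints in (\ref{eq:sys}) for these two functions gives
$$
\int k\cdot[\om(y)-\om(y-k)]\,v_{\e,\xi}^{p+1}\,dy=0 .
$$
Since $D\om$ is positive definite, the integrand is positive unless $k=0$.

$(c)$ By (\ref{eq:moser}) the supremum is at most
$C\|v_{\e,\xi}-z_\xi\|+C\|z_\xi\|_{L^2(|y|>\delta/\e-1)}$. Both terms tend to $0$
uniformly in $\xi$, the first by (\ref{eq:conv}).
\end{pf}

\subsection{The general case}\label{subsec:gen}

For general $K$, replace $1+\la\cdot\om$ by $K(\xi+\e y)+\la\cdot\om$ in
(\ref{eq:L}) and (\ref{eq:sys}), and multiply $z_\xi$ by $K(\xi)^{-1/(p-1)}$.
The only new point is that $(K1)$ gives no bound on the derivatives of $K$. We
deal with it by letting $\xi$ move only a compact part of space.

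\begin{Lemma}\label{lem:K}
Under $(V1)$, $(V2)$ and $(K1)$, for some $\e_0>0$ there are solutions
$(v_t,\la_t)$ of (\ref{eq:sys}), $t\in[0,\e_0]\times B$, for which
(\ref{eq:conv}) and Lemmas \ref{lem:Phi} and \ref{lem:sol} hold, with
$\Phi_0=C_1A$.
\end{Lemma}
\begin{pf}
{\sl Step 1: a change of variable.} Take $\chi\in C_c^\infty(\Rn,[0,1])$ with
$\chi=1$ on the unit ball and $|\n\chi|\le1/(2r)$. For $\xi\in B$ the map
$\phi_\xi(x)=x+\chi(x)\xi$ satisfies $|D\phi_\xi-I|\le\frac12$, so it is a
diffeomorphism of $\Rn$. Define $Y=Y_t(y)$ by $\xi+\e Y=\phi_\xi(\e y)$, that is,
$$
Y=y+\e^{-1}(\chi(\e y)-1)\,\xi ,
$$
and let $Y=y$ for $\e=0$. Then $|D_yY-I|\le\frac12$, and $Y=y$ whenever
$\e|y|\le1$. In terms of $\hat v=v\circ Y_t$, the Lagrangian $\cL_t(v,\la)$ equals
$$
\widehat\cL_t(\hat v,\la)=\frac12\int\left(a\n\hat v\cdot\n\hat v+b\hat v^2\right)
-\frac1{p+1}\int(c+\la\cdot d)\,\hat v_+^{p+1},
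$$
where, with $J=\det D_yY$,
$$
a=J\,(D_yY^{T}D_yY)^{-1},\quad b=J\,W(\phi_\xi(\e y)),\quad
c=J\,K(\phi_\xi(\e y)),\quad d=J\,\om(Y).
$$
Here $a$ and $b$ are uniformly positive. All four coefficients are continuous in
$(t,y)$ and bounded, and so are their $\xi$-derivatives of order at most two.
For $J,a,b,c$ the bounds hold because these depend on $\xi$ only where
$\e y\in{\rm supp}\,\chi$. The factor $\om(Y)$ depends on $\xi$ only where
$|y|>1/\e$, and there $|Y|>1/\e$. Its bounds follow because $Y$ is affine in
$\xi$, $|\partial_\xi Y|\le1/\e$, and $|D^j\om(Y)|\le C|Y|^{-j}$ for $j=1,2$.

{\sl Step 2: the reduction.} Define $G$ as before, using
$S_t=-{\rm div}(a\n\,\cdot)+b$, $N=(c+\la\cdot d)\hat v_+^p$ and the constraint
$\int d\,\hat v_+^{p+1}$. By $(D)$ with $q=2$, $S_th\in H^{-1}$ and its
$\xi$-derivative are continuous in $(t,h)$. By $(D)$ with $q=1$, $(p+1)/p$ and
$\sigma$, the map $N$ and the constraint are norm continuous in $(t,w)$ together
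with their derivatives in $\xi$ and $w$. Also $D_wN$ is compact as before. These
are the properties used in the proof of Lemma \ref{lem:G}. At $\e=0$ we have
$(a,b,c,d)=(I,W(\xi),K(\xi),\om)$, so the proof of Lemma \ref{lem:inv} applies
with $L=-\D+W(\xi)-pK(\xi)z^{p-1}$.

Theorem \ref{th:ift} now gives critical points $(\hat v_t,\la_t)$ of
$\widehat\cL_t$, hence solutions $v_t=\hat v_t\circ Y_t^{-1}$ of (\ref{eq:sys}).
We have $\|v_t-\hat v_t\|\le C\|\hat v_t\|_{H^1(|y|>1/\e)}$, and
$\hat v_t\to z_\xi$ in $H^1$ uniformly in $\xi$, so (\ref{eq:conv}) holds.
Formula (\ref{eq:grad}) becomes
$$
\n\Phi_\e(\xi)=(\partial_\xi\widehat\cL_t)(\hat v_t,\la_t).
$$
The right side is the integral defining $\widehat\cL_t$, with the coefficients
replaced by their $\xi$-derivatives. By $(D)$ it is continuous in $t$, together
with its $\xi$-derivative. Moreover
$\Phi_0(\xi)=(\frac12-\frac1{p+1})K(\xi)\int z_\xi^{p+1}=C_1A(\xi)$. This is Lemma
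\ref{lem:Phi}.

{\sl Step 3: the multiplier.} The proofs of Lemma \ref{lem:sol}$(b),(c)$ are
unchanged, and $(a)$ follows once (\ref{eq:key}) is known. Fix $\e>0$. In terms
of $u(x)=\hat v(\phi_\xi^{-1}(x)/\e)$, the Lagrangian equals
$$
I(\xi,u,\la)=\e^{-n}\int\left[\frac{\e^2|\n u|^2+Wu^2}2
-\Big(K+\la\cdot\om\Big(\frac{x-\xi}\e\Big)\Big)\frac{u_+^{p+1}}{p+1}\right]dx .
$$
Freeze $(\hat v,\la)=(\hat v_t,\la_t)$ and vary $\xi$. Then $u$ varies
differentiably in $H^1$, because $\hat v_t\in H^2$ by Lemma \ref{lem:reg}. Since
$D_uI=0$ at $(\xi,u_{\e,\xi},\la_t)$, the chain rule gives
$\n\Phi_\e=\partial_\xi\widehat\cL_t=\partial_\xi I=\e^{-1}\Gamma(v_t)\la_t$,
which is (\ref{eq:key}).
\end{pf}

\section{Main results}\label{sec:main}

Let $M\subset\Rn$ be a smooth compact manifold without boundary, consisting of
critical points of a $C^2$ function. It is {\sl nondegenerate} if at each
$m\in M$ the Hessian, which vanishes on $T_mM$, is nondegenerate on
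$(T_mM)^\perp$.

The category $\cat(M)$ is the least number of closed sets, contractible in $M$,
that cover $M$. The cup long $l(M)$ is one plus the largest number of real
cohomology classes of positive degree whose product is nonzero. The only
topology we need is the Lusternik-Schnirelman theorem.

\begin{Theorem}[see \cite{Sz} and {\cite[Ch.~1]{CLOT}}]\label{th:LS}
Every $C^1$ function on $M$ has at least $\cat(M)$ critical points, and
$\cat(M)\ge l(M)$.
\end{Theorem}

\begin{Lemma}\label{lem:bott}
Let $\e\mapsto\Phi_\e$ be continuous from $[0,\e_0]$ to $C^2(B)$, and let
$M\subset{\rm int}\,B$ be a nondegenerate critical manifold of $\Phi_0$. Then,
for small $\e$, $\Phi_\e$ has at least $\cat(M)$ critical points, whose distance
from $M$ tends to $0$ with $\e$.
\end{Lemma}
\begin{pf}
Let $P_m$ be the orthogonal projection onto $(T_mM)^\perp$. For $\eta\in\Rn$ near
$0$ set
$$
F(\e,m,\eta)=P_m\n\Phi_\e(m+\eta)+(I-P_m)\eta .
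$$
Then $F(0,m,0)=0$, and $D_\eta F(0,m,0)=P_mD^2\Phi_0(m)+I-P_m$ is invertible by
nondegeneracy. Theorem \ref{th:ift} gives maps $\eta_\e:M\to\Rn$, tending to $0$
in $C^1$, such that
$$
\eta_\e(m)\perp T_mM,\qquad \tau:=\n\Phi_\e(m+\eta_\e(m))\in T_mM .
$$
Let $\e$ be so small that $|D\eta_\e|\le\frac12$. If $m$ is a critical point of
the $C^1$ function $g(m)=\Phi_\e(m+\eta_\e(m))$ on $M$, then
$$
0=Dg(m)[\tau]=\tau\cdot\big(\tau+D\eta_\e(m)\tau\big)\ge\tfrac12|\tau|^2 .
$$
So $m+\eta_\e(m)$ is a critical point of $\Phi_\e$. For small $\e$ the map
$m\mapsto m+\eta_\e(m)$ is injective, by the tubular neighbourhood theorem. It
remains to apply Theorem \ref{th:LS} to $g$.
\end{pf}

\begin{Theorem}\label{th:main}
Assume $(V1)$, $(V2)$ and $K\equiv1$, and let $M$ be a compact nondegenerate
critical manifold of $V$. For all small $\e>0$, {\rm (NLS)} has at least
$\cat(M)\ge l(M)$ distinct solutions concentrating near points of $M$.
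\end{Theorem}
\begin{pf}
Choose $B$ with $M$ in its interior. By Lemma \ref{lem:Phi},
$\Phi_0=C_1W^\theta$, so on $M$ we have $\n\Phi_0=0$ and
$D^2\Phi_0=C_1\theta W^{\theta-1}D^2V$. Hence $M$ is nondegenerate for $\Phi_0$.
Lemma \ref{lem:bott} provides $\cat(M)$ critical points $\xi^i_\e$ of $\Phi_\e$
with ${\rm dist}(\xi_\e^i,M)\to0$. By Lemma \ref{lem:sol}, the functions
$u_{\e,\xi^i_\e}$ solve (NLS), are distinct, and concentrate near points of $M$.
\end{pf}

\begin{Theorem}\label{th:K}
Assume $(V1)$, $(V2)$ and $(K1)$, and let $M$ be a compact nondegenerate critical
manifold of $A$. Then the conclusion of Theorem \ref{th:main} holds.
\end{Theorem}
\begin{pf}
Choose $B$ as above. By Lemma \ref{lem:K}, Lemma \ref{lem:bott} applies with
$\Phi_0=C_1A$, and the resulting critical points give distinct solutions
concentrating near points of $M$.
\end{pf}

\begin{Remark}
The bound $\cat(M)$ can exceed $l(M)$: for a real projective plane in $\R^4$ they
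are $3$ and $1$. For compact sets of local minima or maxima, a category bound is
already in \cite[Theorem 5.6]{AMS}. The argument given there needs only the
uniform convergence of the reduced functional and the passage from its critical
points to solutions, and Lemma \ref{lem:K} supplies both.
\end{Remark}

\begin{Remark}
Two of our hypotheses are implicit in the preprint \cite{AMS}, and neither can be
dropped.

First, $M$ is compact, as the proof there requires. For
$V=(2+\tanh x_1)\,x_2^2/(1+x_2^2)$ the hyperplane $\{x_2=0\}$ is a nondegenerate
critical manifold. Yet (NLS) with $K\equiv1$ has no solution, since testing with
$\partial_1u$ would give $\int\partial_1V\,u^2=0$.

Second, the condition printed there as $p<2^*$ is to be read $p+1<2^*$, which is
how the theorem is quoted in \cite{CJT}. For $p+1\geq2^*$ the ground state $U$
does not exist, and Pohozaev's identity excludes bounded solutions when
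$V=|x|^2/(1+|x|^2)$ and $K\equiv1$.
\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{ABC} A. Ambrosetti, M. Badiale, S. Cingolani, Semiclassical states of
nonlinear Schr\"odinger equations, {\it Arch. Rational Mech. Anal.} 140 (1997),
285--300.

\bibitem{ACE} A. Ambrosetti, V. Coti Zelati, I. Ekeland, Symmetry breaking in
Hamiltonian systems, {\it J. Differential Equations} 67 (1987), 165--184.

\bibitem{AM} A. Ambrosetti, A. Malchiodi, {\it Perturbation Methods and
Semilinear Elliptic Problems on $\Rn$}, Birkh\"auser, 2006.

\bibitem{AMS} A. Ambrosetti, A. Malchiodi, S. Secchi, Multiplicity results for
some nonlinear Schr\"odinger equations with potentials, {\it Arch. Rational
Mech. Anal.} 159 (2001), 253--271. Statement numbers refer to the preprint,
arXiv:math/0011195.

\bibitem{BT} J. Byeon, K. Tanaka, Semi-classical standing waves for nonlinear
Schr\"odinger equations at structurally stable critical points of the potential,
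{\it J. Eur. Math. Soc.} 15 (2013), 1859--1899.

\bibitem{Chang} K.-C. Chang, {\it Infinite Dimensional Morse Theory and Multiple
Solution Problems}, Birkh\"auser, 1993.

\bibitem{Chen} G. Chen, Multiple semiclassical standing waves for fractional
nonlinear Schr\"odinger equations, arXiv:1405.4366.

\bibitem{CJT} S. Cingolani, L. Jeanjean, K. Tanaka, Multiplicity of positive
solutions of nonlinear Schr\"odinger equations concentrating at a potential well,
arXiv:1305.3685.

\bibitem{CL} S. Cingolani, M. Lazzo, Multiple semiclassical standing waves for a
class of nonlinear Schr\"odinger equations, {\it Topol. Methods Nonlinear Anal.}
10 (1997), 1--13.

\bibitem{CS} S. Cingolani, S. Secchi, Semiclassical limit for nonlinear
Schr\"odinger equations with electromagnetic fields, arXiv:math/0107047.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea, D. Tanr\'e,
{\it Lusternik-Schnirelmann Category}, Amer. Math. Soc., 2003.

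\bibitem{DPR} P. d'Avenia, A. Pomponio, D. Ruiz, Semi-classical states for the
nonlinear Schr\"odinger equation on saddle points of the potential via
variational methods, arXiv:1107.5652.

\bibitem{dPF} M. del Pino, P. Felmer, Local mountain passes for semilinear
elliptic problems in unbounded domains, {\it Calc. Var. PDE} 4 (1996), 121--137.

\bibitem{dPF2} M. del Pino, P. Felmer, Semi-classical states of nonlinear
Schr\"odinger equations: a variational reduction method, {\it Math. Ann.} 324
(2002), 1--32.

\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic
Schr\"odinger equation with a bounded potential, {\it J. Funct. Anal.} 69 (1986),
397--408.

\bibitem{HL} Q. Han, F. Lin, {\it Elliptic Partial Differential Equations},
2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\D u-u+u^p=0$ in
$\Rn$, {\it Arch. Rational Mech. Anal.} 105 (1989), 243--266.

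\bibitem{Mag} R. Magnus, On multi-lump solutions to the non-linear Schr\"odinger
equation, {\it Electron. J. Differential Equations} 1998, No. 29, 1--24.

\bibitem{MM} R. Magnus, O. Moschetta, Non-degeneracy of perturbed solutions of
semilinear partial differential equations, {\it Ann. Acad. Sci. Fenn. Math.} 35
(2010), 75--86.

\bibitem{Oh} Y.-G. Oh, Existence of semiclassical bound states of nonlinear
Schr\"odinger equations with potentials of the class $(V)_a$, {\it Comm. Partial
Differential Equations} 13 (1988), 1499--1519.

\bibitem{Ree} M. Reeken, Stability of critical points under small perturbations.
II: Analytic theory, {\it Manuscripta Math.} 8 (1973), 69--92.

\bibitem{S1} S. Secchi, Nonlinear differential equations on non-compact domains,
arXiv:math/0210142.

\bibitem{S2} S. Secchi, Perturbation results for the Choquard equation in the
sublinear case, arXiv:2611.22590.

\bibitem{Sz} A. Szulkin, Ljusternik-Schnirelmann theory on $C^1$-manifolds,
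{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 119--139.

\bibitem{Wang} X. Wang, On concentration of positive bound states of nonlinear
Schr\"odinger equations, {\it Comm. Math. Phys.} 153 (1993), 229--244.

\bibitem{WeA} A. Weinstein, Bifurcations and Hamilton's principle,
{\it Math. Z.} 159 (1978), 235--248.

\bibitem{WeM} M. I. Weinstein, Modulational stability of ground states of
nonlinear Schr\"odinger equations, {\it SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}
\end{document}
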